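\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\allowdisplaybreaks

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\frake}{\mathfrak{e}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calS}{\mathcal{S}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\bs}{\backslash}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmpl}[defn]{Example}

\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
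\newtheorem{cor}[defn]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Orthogonal Eisenstein Series are Theta Lifts]{A Short Proof that Orthogonal Eisenstein Series are Theta Lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kiefer's theorem, which expresses the Borcherds lift of a vector-valued non-holomorphic Eisenstein series through Eisenstein series for $O(2,l)$. Borcherds' regularizing factor is a power of the invariant height, so the theta integral can be unfolded in one step, with the factor in place and without truncation. The image of the lift is then found by M\"obius inversion, which also gives the meromorphic continuation and the functional equation of the orthogonal series.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $L$ be an even lattice of signature $(2,l)$, where $l \geq 2$ is even. Fix an integer $\kappa \geq 0$ and put $k = \kappa + 1 - \frac{l}{2}$. Two families of Eisenstein series belong to these data. Every element $\beta$ of the set $\Iso(L'/L)$ of isotropic classes gives a series $E_{k,\beta}(\tau,s)$ of weight $k$ for the Weil representation. Every primitive isotropic $\lambda \in L$ gives a series
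$$\calE_{\kappa,\lambda}(Z,s) = \sum_{x \in \Gamma(L)\lambda} \frac{1}{(x,Z_L)^{\kappa}} \left(\frac{q(Y)}{\lvert (x,Z_L) \rvert^2}\right)^s$$
of weight $\kappa$ for the discriminant kernel $\Gamma(L)$. Here $Z = X + iY$ lies in the tube domain $\IH_l$, and $Z_L \in L \otimes \IC$ is the corresponding isotropic vector. With $N_\lambda$ the level of $\lambda$, let $\calG_{\kappa,\delta}$ be the sum of the $\calE_{\kappa,\lambda}$ over the orbits with $\lambda/N_\lambda \in \delta + L$. The two families are connected by the regularized theta lift of \cite{Borcherds},
$$\Phi_{k,\beta}(Z,s) = \int_{\calF}^{\reg} \langle E_{k,\beta}(\tau,s), \Theta_L(\tau,Z) \rangle v^k \dd\mu, \qquad \tau = u + iv,$$
where $\calF$ is the standard fundamental domain of $\SL_2(\IZ)$. To regularize, one inserts $v^{-t}$ and takes the constant term at $t = 0$. Our purpose is to give a simpler proof of the main result of Kiefer \cite[Theorem 8.1]{Kiefer}.

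\begin{thm}[{see Theorems \ref{thm:Continuation} and \ref{thm:Main}}]\label{thm:Intro}
The lift $\Phi_{k,\beta}(Z,s)$ is meromorphic in $s \in \IC$. For $\Re(s) \gg 0$ it satisfies
$$\Phi_{k,\beta}(Z,s) = \frac{\Gamma(s+\kappa)}{(-2\pi i)^\kappa \pi^s} \sum_{\delta \in \Iso(L'/L)} N_\delta^{2s+\kappa} \bigg(\sum_{n \geq 1,\ n\delta = \beta} \frac{1}{n^{2s+\kappa}}\bigg) \calG_{\kappa,\delta}(Z,s),$$
where $N_\delta$ is the order of $\delta$.
\end{thm}

The case of a maximal lattice, stated in \cite[Theorem 1.1]{Kiefer}, is Example \ref{ex:Maximal}. The image of the lift was determined in \cite[Theorem 8.2]{Kiefer} using Dirichlet characters and an induction over cyclic isotropic subgroups. We replace this argument by an inversion formula.

\begin{cor}[{see Corollary \ref{cor:Inversion}}]
Each $\calG_{\kappa,\delta}$ is an explicit linear combination of the lifts $\Phi_{k,\beta}$. Hence these series continue meromorphically to $\IC$ and satisfy a functional equation under $s \mapsto 1-k-s$. If $L$ splits two hyperbolic planes, the same holds for the $\calE_{\kappa,\lambda}$.
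\end{cor}

Formally, Theorem \ref{thm:Intro} is a Rankin--Selberg unfolding. The difficulty is that the integral may diverge, while the factor $v^{-t}$ that makes it converge is not modular. The proof in \cite{Kiefer} first constructs the lift from the Fourier expansion of $E_{k,\beta}$. It then truncates $\calF$, separates the cosets with $c = 0$, and unfolds the others onto the region below the unit circle with the help of a growth estimate for the theta function. Finally it cuts and reassembles the domains of integration.

We avoid these steps by observing that on $\calF$ the factor $v^{-t}$ does agree with a modular function, namely with $H^{-t}$, where
$$H(\tau) = \max_{M \in \SL_2(\IZ)} \Im(M\tau).$$
For large $\Re(t)$ the whole integral therefore unfolds to the strip $\lvert u \rvert \leq \frac12$. There the non-zero lattice vectors need no regularization, and the zero vector contributes a multiple of $\frac{1}{w} + \frac{1}{0-w} = 0$ for a suitable $w$. This proves at once that the lift exists for $\Re(s) \gg 0$ and that it has the stated value. About $E_{k,\beta}$ it uses only the definition, and the only estimate is the convergence of an Epstein zeta function. As in \cite{Kiefer}, we carry this out in arbitrary signature. The Fourier expansion \cite[Theorem 8.6]{Kiefer} is a separate computation, which we neither need nor reprove.

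The closest earlier method is Zagier's extension of the Rankin--Selberg method to functions that are not of rapid decay \cite{Zagier}; see also \cite{GuptaShe}. Angelantonj, Florakis and Pioline \cite{AFP} used it to obtain the analogous identity in weight $0$ for unimodular lattices of signature $(d,d)$. Zagier cuts off sharply at $H \leq T$ and accounts for the discs that this removes from the strip. Our $H^{-t}$ is a Mellin transform of his cut-off, and no discs appear. Another approach makes the theta function rapidly decreasing with a differential operator, see \cite{KudlaRallis} and the remark of Zagier recorded in \cite[Section 2.2]{AFP}. A further integration by parts is then needed to return to Borcherds' integral.

The ingredients of our argument are known. The vanishing of the finite part of $\int_0^\infty v^{w-1} \dd v$ is the starting point of Casselman \cite{Casselman}. Powers of a height function are a common way to define regularized integrals, see for instance \cite[Section 2.3]{Sakellaridis}. Borcherds remarks in the proof of \cite[Theorem 7.1]{Borcherds} that the regularizing factor is harmless in the region $v \leq 1$. Our contribution is to combine these points in Lemma \ref{lem:Unfolding}, which handles the regularization in a few lines.

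\section{Vector-Valued Non-Holomorphic Eisenstein Series}

Until the end of Section \ref{sec:Unfolding}, $L$ is an even lattice of signature $(b^+,b^-)$ with $b^+ - b^-$ even. Its quadratic form is $q(x) = \frac12 (x,x)$ and its dual is $L'$. We fix an integer $\kappa \geq 0$ and put $k = \kappa + \frac{b^+ - b^-}{2}$. We write $e(x) = e^{2\pi i x}$, $\tau = u + iv \in \IH$ and $\mathrm{d}\mu = v^{-2} \dd u \dd v$.

The elements of $\Mp_2(\IZ)$ are pairs $(M,\phi)$ with $M = \left(\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\right) \in \SL_2(\IZ)$ and $\phi$ a holomorphic function with $\phi(\tau)^2 = c\tau + d$. Give $\IC[L'/L]$ the inner product, anti-linear in the second variable, for which the standard basis $(\frake_\gamma)$ is orthonormal. The Weil representation $\rho_L$ is unitary, and on the generators $T = \left(\left(\begin{smallmatrix} 1 & 1 \\ 0 & 1 \end{smallmatrix}\right), 1\right)$ and $S = \left(\left(\begin{smallmatrix} 0 & -1 \\ 1 & 0 \end{smallmatrix}\right), \sqrt{\tau}\right)$ it is given by
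$$\rho_L(T)\frake_\gamma = e(q(\gamma))\frake_\gamma, \qquad \rho_L(S)\frake_\gamma = \frac{e((b^- - b^+)/8)}{\sqrt{\lvert L'/L \rvert}} \sum_{\delta \in L'/L} e(-(\gamma,\delta)) \frake_\delta.$$
Let $\Gamma_\infty \subseteq \SL_2(\IZ)$ be generated by $\left(\begin{smallmatrix} 1 & 1 \\ 0 & 1 \end{smallmatrix}\right)$, so that $-1 \notin \Gamma_\infty$.

\begin{defn}
For $\beta \in \Iso(L'/L)$ and $\Re(s) \gg 0$ let
$$E_{k,\beta}(\tau,s) = \frac12 \sum_{(M,\phi) \in \langle T \rangle \bs \Mp_2(\IZ)} \phi(\tau)^{-2k} \Im(M\tau)^s \rho_L(M,\phi)^{-1} \frake_\beta.$$
\end{defn}

The components of $E_{k,\beta}$ are finite linear combinations of the classical Eisenstein series for a principal congruence subgroup. We quote their standard properties, see \cite[Section 7.2]{Miyake}, \cite{BruinierKuehn} and, for the functional equation, \cite[p.~372]{Hejhal}. They will only be used to continue the lift in $s$.

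\begin{thm}\label{thm:Classical}
The series $E_{k,\beta}(\tau,s)$ continues meromorphically to $s \in \IC$, with the following properties.
\begin{enumerate}[(i)]
\item For each $s_0 \in \IC$ there are $m, A \geq 0$ and a disc $U$ around $s_0$ such that $(s-s_0)^m E_{k,\beta}(\tau,s)$ is continuous on $\IH \times U$, holomorphic in $s$, and $O(v^A)$ on $\calF \times U$.
\item There are meromorphic functions $c_{k,\beta}(\alpha,0,s)$ such that for $\alpha \in \Iso(L'/L)$
$$\int_0^1 \langle E_{k,\beta}(\tau,s), \frake_\alpha \rangle \dd u = (\delta_{\alpha,\beta} + (-1)^\kappa \delta_{\alpha,-\beta}) v^s + c_{k,\beta}(\alpha,0,s) v^{1-k-s}.$$
\item One has $E_{k,\beta}(\tau,s) = \frac12 \sum_{\alpha \in \Iso(L'/L)} c_{k,\beta}(\alpha,0,s) E_{k,\alpha}(\tau,1-k-s)$.
\end{enumerate}
\end{thm}

\section{Siegel Theta Function}

Fix an isometry $\nu : L \otimes \IR \to \IR^{(b^+,b^-)}$. If $\nu(x)$ has coordinates $x_i$, the majorant of $q$ is $q_\nu(x) = \frac12 \sum_i x_i^2$. Fix also a polynomial $p$ in the first $b^+$ coordinates that is homogeneous of degree $\kappa$. With $\Delta$ the Euclidean Laplacian, put
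$$p_j = \frac{\Delta^j p}{(-8\pi)^j j!}, \qquad 0 \leq j \leq \frac{\kappa}{2}.$$
This polynomial is homogeneous of degree $\kappa - 2j$. The Siegel theta function is $\Theta_L(\tau,\nu,p) = \sum_{\gamma \in L'/L} \theta_\gamma(\tau) \frake_\gamma$, where
\begin{equation}\label{eq:Theta}
\theta_\gamma(\tau) = \sum_{x \in \gamma + L} \sum_j p_j(\nu(x))\, v^{-j} e^{-2\pi v q_\nu(x)} e(u q(x)).
\end{equation}
The zero vector contributes $\varepsilon_p v^{-\kappa/2} \frake_0$, where $\varepsilon_p$ is the constant $p_{\kappa/2}$ for even $\kappa$ and $0$ for odd $\kappa$.

\begin{thm}[{\cite[Theorem 4.1]{Borcherds}}]\label{thm:ThetaTransformation}
Every $(M,\phi) \in \Mp_2(\IZ)$ satisfies
$$\Theta_L(M\tau,\nu,p) = \phi(\tau)^{b^+ + 2\kappa}\, \overline{\phi(\tau)}^{\,b^-} \rho_L(M,\phi) \Theta_L(\tau,\nu,p).$$
\end{thm}

\section{Regularized Theta Lift}

Suppose that $\int_\calF F v^{-t} \dd\mu$ converges absolutely for $\Re(t) \gg 0$ and continues meromorphically to $t = 0$. Following \cite{Borcherds}, we denote its constant term at $t = 0$ by $\int_\calF^{\reg} F \dd\mu$. Borcherds takes a limit over truncated domains first, which makes no difference when the convergence is absolute. The theta lift is
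$$\Phi_{k,\beta}(\nu,p,s) = \int_\calF^{\reg} \langle E_{k,\beta}(\tau,s), \Theta_L(\tau,\nu,p) \rangle v^{\frac{b^+}{2} + \kappa} \dd\mu.$$
We abbreviate $w(s) = s + \frac{b^+ + \kappa}{2} - 1$. The following continuation is the usual one, see \cite{Zagier} and \cite[Theorem 4.1]{Kiefer}. Section \ref{sec:Unfolding} does not depend on it.

\begin{thm}\label{thm:Continuation}
Outside a discrete set of $s \in \IC$ the lift $\Phi_{k,\beta}(\nu,p,s)$ exists and agrees with a meromorphic function on $\IC$. If $\varepsilon_p = 0$, its poles are among those of $E_{k,\beta}$. Moreover,
$$\Phi_{k,\beta}(\nu,p,s) = \frac12 \sum_{\alpha \in \Iso(L'/L)} c_{k,\beta}(\alpha,0,s) \Phi_{k,\alpha}(\nu,p,1-k-s).$$
\end{thm}

\begin{proof}
Let $\Theta^*$ be obtained from $\Theta_L$ by omitting the term of the zero vector in the region $v > 1$. By \eqref{eq:Theta} it decays exponentially on $\calF$. The omitted term does not depend on $u$, so it only meets the constant term in Theorem \ref{thm:Classical}(ii). For $\Re(t) \gg 0$ the integral with the factor $v^{-t}$ is therefore
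$$\int_\calF \langle E_{k,\beta}(\tau,s), \Theta^*(\tau) \rangle v^{\frac{b^+}{2} + \kappa - t} \dd\mu + \overline{\varepsilon_p} \left( \frac{2\delta_{\beta,0}}{t - w(s)} + \frac{c_{k,\beta}(0,0,s)}{t - w(1-k-s)} \right).$$
By Theorem \ref{thm:Classical}(i) the first term is entire in $t$ and meromorphic in $s$, with poles among those of $E_{k,\beta}$. Now put $t = 0$. The functional equation follows from Theorem \ref{thm:Classical}(iii) by linearity.
\end{proof}

\section{Unfolding With the Invariant Height}\label{sec:Unfolding}

Let $\calS = \{\tau \in \IH \mid \lvert u \rvert \leq \frac12\}$ and $H(\tau) = \max_{M \in \SL_2(\IZ)} \Im(M\tau)$. The function $H$ is invariant under $\SL_2(\IZ)$. We have $\Im(M\tau) = v/\lvert c\tau + d \rvert^2$, which is at most $v$ if $\tau \in \calF$ and at most $1/v$ if $c \neq 0$. Hence
\begin{equation}\label{eq:Height}
H = v \ \text{ on } \calF \text{ and for } v \geq 1, \qquad \tfrac{\sqrt3}{2} \leq H \leq v + v^{-1} \ \text{ on } \IH.
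\end{equation}

\begin{lem}\label{lem:Unfolding}
Let $f = \varepsilon v^{w+1} + g$, where $\varepsilon \in \IC$, $\Re(w) > 1$, and $g : \Gamma_\infty \bs \IH \to \IC$ is measurable with $\int_\calS \lvert g \rvert (v + v^{-1}) \dd\mu < \infty$. Then the following regularized integral exists, and
$$\int_\calF^{\reg} \sum_{M \in \Gamma_\infty \bs \SL_2(\IZ)} f(M\tau) \dd\mu = 2 \int_\calS g \dd\mu.$$
\end{lem}

\begin{proof}
Let $\Re(t) > \Re(w)$. By \eqref{eq:Height} the function $f H^{-t}$ is integrable on $\calS$, and $v^{-t} = H(M\tau)^{-t}$ for $\tau \in \calF$ and all $M$. Ordinary unfolding gives
\begin{align*}
\frac12 \int_\calF \sum_M f(M\tau)\, v^{-t} \dd\mu
&= \int_\calS f H^{-t} \dd\mu \\
&= \int_\calS g H^{-t} \dd\mu + \varepsilon \int_{\calS \cap \{v \leq 1\}} v^{w+1} H^{-t} \dd\mu + \frac{\varepsilon}{t-w}.
\end{align*}
Again by \eqref{eq:Height}, we have $H^{-t} = O(v + v^{-1})$ locally uniformly in $\Re(t) > -1$. So the last two integrals are holomorphic in this half-plane. At $t = 0$ the right-hand side is $\int_\calS g \dd\mu + \frac{\varepsilon}{w} - \frac{\varepsilon}{w}$.
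\end{proof}

\begin{thm}\label{thm:Unfolding}
Let $\Re(s) \gg 0$ and $r = s + \frac{b^+}{2} + \kappa - 1$. Then the lift exists and equals the absolutely convergent series
$$\Phi_{k,\beta}(\nu,p,s) = 2 \sum_{\substack{x \in \beta + L \\ q(x) = 0,\ x \neq 0}} \sum_j \overline{p_j(\nu(x))}\, \frac{\Gamma(r-j)}{(2\pi q_\nu(x))^{r-j}}.$$
\end{thm}

\begin{proof}
Insert the definition of $E_{k,\beta}$. Since $\rho_L$ is unitary and $2k + b^- = b^+ + 2\kappa$, Theorem \ref{thm:ThetaTransformation} gives
$$\langle E_{k,\beta}(\tau,s), \Theta_L(\tau,\nu,p) \rangle v^{\frac{b^+}{2} + \kappa} = \sum_{M \in \Gamma_\infty \bs \SL_2(\IZ)} f(M\tau), \qquad f = v^{r+1} \overline{\theta_\beta}.$$
By \eqref{eq:Theta} we have $f = \delta_{\beta,0} \overline{\varepsilon_p}\, v^{w(s)+1} + g$, where $g$ is the sum of the terms
$$\overline{p_j(\nu(x))}\, v^{r+1-j} e^{-2\pi v q_\nu(x)} e(-u q(x)), \qquad 0 \neq x \in \beta + L, \quad 0 \leq j \leq \tfrac{\kappa}{2}.$$
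As $p_j(\nu(x)) = O(q_\nu(x)^{\kappa/2 - j})$, the integral over $\calS$ of the absolute value of such a term times $v + v^{-1}$ is $O(q_\nu(x)^{1 - \Re w(s)})$. This is summable over $x$ for $\Re(s) \gg 0$, because $q_\nu$ is positive definite. Thus Lemma \ref{lem:Unfolding} applies, and $g$ may be integrated term by term. Since $q(x) \in \IZ$, the integral over $u$ selects the $x$ with $q(x) = 0$. The integral over $v$ is Euler's integral for $\Gamma(r-j)$.
\end{proof}

\section{Orthogonal Non-Holomorphic Eisenstein Series}

We now take $(b^+,b^-) = (2,l)$. Let $\Iso_0(L)$ be the set of primitive isotropic vectors of $L$. Choose $z \in \Iso_0(L)$ and $z' \in L'$ with $(z,z') = 1$, and put $K = L \cap z^\perp \cap z'^\perp$. The tube domain $\IH_l$ is one of the two components of $\{Z = X + iY \in K \otimes \IC \mid q(Y) > 0\}$. The vector
$$Z_L = X_L + iY_L = Z + z' - (q(Z) + q(z'))z$$
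satisfies $(Z_L,Z_L) = 0$ and $(Z_L,\overline{Z_L}) = 4q(Y)$. So $X_L$ and $Y_L$ are orthogonal and both have length $\lvert Y \rvert = \sqrt{2q(Y)}$. Choose an isometry $\nu_Z$ whose first two coordinates are $x_1 = (x,X_L)/\lvert Y \rvert$ and $x_2 = (x,Y_L)/\lvert Y \rvert$. For isotropic $x \in L \otimes \IR$ we get
\begin{equation}\label{eq:Majorant}
q_{\nu_Z}(x) = x_1^2 + x_2^2 = \frac{\lvert (x,Z_L) \rvert^2}{2q(Y)}.
\end{equation}
For isotropic $x \neq 0$ we may therefore define
$$h_s(x) = \frac{1}{(x,Z_L)^{\kappa}} \left(\frac{q(Y)}{\lvert (x,Z_L) \rvert^2}\right)^s.$$

Let $O^+(L \otimes \IR)$ be the group of isometries preserving the orientation of positive definite planes, and let $\Gamma(L)$ be the subgroup that preserves $L$ and acts trivially on $L'/L$. The group $O^+(L \otimes \IR)$ acts on $\IH_l$ with factor of automorphy $j(\sigma,Z) = (\sigma Z_L, z)$, and $q(\Im(\sigma Z)) = q(Y)/\lvert j(\sigma,Z) \rvert^2$. In terms of the slash operator this says that $q(Y)^s \vert_\kappa \sigma = h_s(\sigma^{-1} z)$.

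\begin{defn}
Let $\lambda \in \Iso_0(L)$ have stabilizer $\Gamma(L)_\lambda$, and choose $\sigma_\lambda \in O^+(L \otimes \IR)$ with $\sigma_\lambda \lambda = z$. The Eisenstein series of $\lambda$ is
$$\calE_{\kappa,\lambda}(Z,s) = \sum_{\sigma \in \Gamma(L)_\lambda \bs \Gamma(L)} q(Y)^s \vert_\kappa \sigma_\lambda \sigma = \sum_{x \in \Gamma(L)\lambda} h_s(x).$$
\end{defn}

By \eqref{eq:Majorant}, sums of $h_s$ over isotropic vectors of $L'$ converge absolutely for $\Re(s) \gg 0$. The level $N_\lambda \geq 1$ is defined by $(\lambda,L) = N_\lambda \IZ$. The vector $\lambda/N_\lambda$ is primitive in $L'$. Its class $\pi_L(\lambda) \in \Iso(L'/L)$ has order $N_\lambda$ and depends only on the orbit $\Gamma(L)\lambda$. For $\delta \in \Iso(L'/L)$ of order $N_\delta$ we put
$$\calG_{\kappa,\delta}(Z,s) = \sum_{\substack{\lambda \in \Gamma(L) \bs \Iso_0(L) \\ \pi_L(\lambda) = \delta}} \calE_{\kappa,\lambda}(Z,s) = \sum_{\substack{\lambda \in \Iso_0(L) \\ \pi_L(\lambda) = \delta}} h_s(\lambda).$$

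\section{Orthogonal Eisenstein Series as Theta Lifts}

Take $p = (x_1 + ix_2)^\kappa$, so that $p(\nu_Z(x)) = (x,Z_L)^\kappa/\lvert Y \rvert^\kappa$. We normalize the lift as in \cite[Section 8]{Kiefer},
$$\Phi_{k,\beta}(Z,s) = \frac{i^\kappa}{2\lvert Y \rvert^\kappa} \Phi_{k,\beta}(\nu_Z,p,s).$$
This is the integral of the introduction for the kernel $\Theta_L(\tau,Z) = \frac{(-i)^\kappa v^{l/2}}{2\lvert Y \rvert^\kappa} \Theta_L(\tau,\nu_Z,p)$. For $\beta, \delta \in \Iso(L'/L)$ let
$$\zeta_{\beta,\delta}(y) = \sum_{n \geq 1,\ n\delta = \beta} n^{-y}.$$
The sum is empty or runs through one residue class $k_{\delta\beta}$ modulo $N_\delta$. It is the function denoted by $\zeta_+^{k_{\delta\beta}}(y)$ in \cite{Kiefer}.

\begin{thm}\label{thm:Main}
For $\beta \in \Iso(L'/L)$ and $\Re(s) \gg 0$ we have
\begin{align*}
\Phi_{k,\beta}(Z,s)
&= \frac{\Gamma(s+\kappa)}{(-2\pi i)^\kappa \pi^s} \sum_{\lambda \in \Gamma(L) \bs \Iso_0(L)} N_\lambda^{2s+\kappa} \zeta_{\beta,\pi_L(\lambda)}(2s+\kappa)\, \calE_{\kappa,\lambda}(Z,s) \\
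&= \frac{\Gamma(s+\kappa)}{(-2\pi i)^\kappa \pi^s} \sum_{\delta \in \Iso(L'/L)} N_\delta^{2s+\kappa} \zeta_{\beta,\delta}(2s+\kappa)\, \calG_{\kappa,\delta}(Z,s).
\end{align*}
\end{thm}

\begin{proof}
Since $p$ is harmonic, only $j = 0$ occurs in Theorem \ref{thm:Unfolding}, and $r = s + \kappa$. With $x$ running through the non-zero isotropic vectors of $\beta + L$, equation \eqref{eq:Majorant} gives
$$\Phi_{k,\beta}(Z,s) = \frac{i^\kappa \Gamma(s+\kappa)}{(2q(Y))^\kappa} \sum_x \overline{(x,Z_L)}^{\,\kappa} \left(\frac{q(Y)}{\pi \lvert (x,Z_L) \rvert^2}\right)^{s+\kappa} = \frac{\Gamma(s+\kappa)}{(-2\pi i)^\kappa \pi^s} \sum_x h_s(x).$$
Every non-zero isotropic $x \in L'$ is uniquely of the form $n\lambda/N_\lambda$ with $n \geq 1$ and $\lambda \in \Iso_0(L)$. It lies in $\beta + L$ exactly when $n\pi_L(\lambda) = \beta$, and $h_s(x) = (N_\lambda/n)^{2s+\kappa} h_s(\lambda)$. Sum over $n$, and group the $\lambda$ by their orbits or by $\pi_L(\lambda)$.
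\end{proof}

Let $\Phi$ and $\calG$ be the column vectors with entries $\Phi_{k,\beta}$ and $\calG_{\kappa,\delta}$. The theorem reads $\Phi(Z,s) = B(s)\calG(Z,s)$ for the square matrix
$$B(s) = \frac{\Gamma(s+\kappa)}{(-2\pi i)^\kappa \pi^s} \left(N_\delta^{2s+\kappa} \zeta_{\beta,\delta}(2s+\kappa)\right)_{\beta,\delta}.$$
We also put $C(s) = (c_{k,\beta}(\alpha,0,s))_{\beta,\alpha}$ and write $\mu(n)$ for the M\"obius function.

\begin{cor}\label{cor:Inversion}
For $\Re(s) \gg 0$ we have
$$\calG_{\kappa,\delta}(Z,s) = \frac{(-2\pi i)^\kappa \pi^s}{\Gamma(s+\kappa) N_\delta^{2s+\kappa}} \sum_{n \geq 1} \frac{\mu(n)}{n^{2s+\kappa}} \sum_{\substack{\beta \in \Iso(L'/L) \\ n\beta = \delta}} \Phi_{k,\beta}(Z,s).$$
The $\calG_{\kappa,\delta}$ continue meromorphically to $\IC$. Over the meromorphic functions of $s$ they span the same space as the $\Phi_{k,\beta}$, and
$$\calG(Z,s) = \tfrac12 B(s)^{-1} C(s) B(1-k-s)\, \calG(Z,1-k-s).$$
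If $L$ splits two hyperbolic planes, then the $\calG_{\kappa,\delta}$ are precisely the $\calE_{\kappa,\lambda}$.
\end{cor}

\begin{proof}
Let $P_n$ be the matrix of the map $\frake_\delta \mapsto \frake_{n\delta}$ on the span of the isotropic classes. Then $(\zeta_{\beta,\delta}(y))_{\beta,\delta} = \sum_n n^{-y} P_n$ and $P_m P_n = P_{mn}$. For $\Re(y) > 1$ the inverse matrix is therefore $\sum_n \mu(n) n^{-y} P_n$. This gives the formula and shows that $\det B(s)$ does not vanish identically. By the continuation of the Hurwitz zeta function, $B(s)$ and hence $B(s)^{-1}$ are meromorphic on $\IC$. Now apply Theorem \ref{thm:Continuation} to $\calG = B^{-1}\Phi$. The last statement is Eichler's criterion \cite[Lemma 4.4]{FreitagHermann}: if $L$ splits two hyperbolic planes, then $\pi_L : \Gamma(L) \bs \Iso_0(L) \to \Iso(L'/L)$ is bijective.
\end{proof}

\begin{exmpl}\label{ex:Maximal}
Let $L$ be maximal and $l \geq 4$. Then $\Iso(L'/L) = \{0\}$, so
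$$\Phi_{k,0}(Z,s) = \frac{\Gamma(s+\kappa)\zeta(2s+\kappa)}{(-2\pi i)^\kappa \pi^s} \calG_{\kappa,0}(Z,s),$$
and the functional equation of Corollary \ref{cor:Inversion} is that of \cite[Corollary 1.2]{Kiefer}. For odd $\kappa$ both sides vanish. For even $\kappa$ we have $\calG_{\kappa,0} = 2\sum_\sigma q(Y)^s \vert_\kappa \sigma$, where $\sigma$ runs through $\Gamma(L)$ modulo the stabilizer of the cusp $\IZ z$. This is the form of the identity in \cite[Theorem 1.1]{Kiefer}. The factor $2$ there requires the stabilizer of the line $\IZ z$ rather than that of the vector $z$.

Here we used that there is only one $0$-dimensional cusp. If $L$ splits two hyperbolic planes, which is the case treated in \cite[Example 8.7]{Kiefer}, this is Eichler's criterion. In general one argues as follows. Each $\lambda \in \Iso_0(L)$ has level $1$, so $L = (\IZ\lambda + \IZ\lambda^*) \oplus K_\lambda$ with $q(\lambda^*) = 0$ and $(\lambda,\lambda^*) = 1$. The lattice $K_\lambda$ is indefinite of rank $l \geq 4$ with discriminant form $L'/L$. An anisotropic quadratic form over a finite field has dimension at most $2$. Applied to the $\ell$-torsion of $L'/L$, this bounds the $\ell$-rank by $2$ for odd primes $\ell$. Applied to the kernel of the homomorphism $2q$ on the $2$-torsion, it bounds the $2$-rank by $3$.

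By \cite[Theorem 1.14.2]{Nikulin}, an even indefinite lattice whose rank exceeds the $2$-rank of its discriminant form, and exceeds each odd $\ell$-rank by at least $2$, is unique in its genus, and every automorphism of its discriminant form comes from an isometry. So some isometry $K_z \to K_\lambda$ induces the identity on $L'/L$. Extend it by $(z,z^*) \mapsto \pm(\lambda,\lambda^*)$. One of the two signs preserves the orientation of positive definite planes, and gives an element of $\Gamma(L)$ that maps $\IZ z$ to $\IZ\lambda$.
\end{exmpl}

\end{document}
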